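\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hit}{\mathrm{hit}}

\title{On a cover problem for components with large overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kir\'aly proved that for $k\ge 3$ the vertices of an $r$-colored complete
$k$-uniform hypergraph can be covered by $\lceil r/k\rceil$ monochromatic
components. DeBiasio, Kamel, McCourt and Sheats asked what happens if
consecutive edges of a connecting path must share $\ell$ vertices. We prove
that the answer is still exactly $\lceil r/k\rceil$, for every $r$, when
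$k-\ell\ge 25\sqrt{k\log k}$. We also prove the corresponding formula for
covering $c$-element sets. For tight connectivity, $\ell=k-1$, the answer is
$(1-o(1))r$.

The square root is the right threshold: the formula fails for large $r$ when
$k-\ell$ is at most a small constant times $\sqrt k$. If each member of the
cover must be the vertex set of a connected family of edges, then for all $k$
and $\ell$ and large $r$ the number of members needed is
$r/\min\{k,(k-\ell)^2\}$, up to a factor logarithmic in $k-\ell$.
\end{abstract}

\section{Introduction, main results.}

The intersecting case of Ryser's conjecture asserts that $r-1$ monochromatic
components cover the vertices of every $r$-colored complete graph. According
to a recent preprint \cite{OA}, $r$ components are sometimes needed. For
hypergraphs the answer is much smaller. Gy\'arf\'as \cite{GY} showed that for
$k\ge 3$ every $k$-coloring of the edges of the complete $k$-uniform
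hypergraph $K_n^k$ has a spanning monochromatic component. Kir\'aly \cite{KI}
proved that with $r$ colors $\lceil r/k\rceil$ components suffice, and that
this is sharp. A partite analogue was completed by Hawranick and Luo
\cite{HL}.

In these theorems one common vertex is enough to connect two edges. DeBiasio,
Kamel, McCourt and Sheats \cite{DKMS} proposed to require more. Let
$1\le c,\ell\le k-1$, and call two edges {\it adjacent} if they share at
least $\ell$ vertices. A {\it component of color $i$} is a connected
component of the set of edges of color $i$ under this adjacency. It {\it
covers} a $c$-set if one of its edges contains that set. A family of $c$-sets
is {\it linked} if there is a color $i$ such that any two members, distinct
or not, are covered by a common component of color $i$.

Let $f_c(r,k,\ell)$ be the least $t$ such that, for every $n\ge k$ and every
$r$-coloring of $K_n^k$, at most $t$ components cover all $c$-sets. Define
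$g_c(r,k,\ell)$ in the same way with linked families. We omit the subscript
when $c=1$. Clearly $g_c\le f_c$, with equality when $c\ge\ell$. Maximal
linked families are the $(c,\ell)$-components of \cite{DKMS}, where $g_c$ is
denoted by $\mathrm{tc}_r^{c,\ell}(K^k)$. The function $f_c$ uses the notion
of component that is customary in the study of tight components, see
\cite{LL}.

\begin{problem}\label{prob} {\rm (\cite{DKMS})} Determine $g_c(r,k,\ell)$.
\end{problem}

Problem \ref{prob} is solved in \cite{DKMS} for $\ell\le c\le k/3$, and it is
shown there that $g(3,3,2)=1$. We are interested in $c<\ell$, and mainly in
covering vertices. The basic lower bound is the following.

\begin{proposition}\label{lower} {\rm (\cite{KI}, \cite{DKMS})}
If $\kappa=\lfloor k/c\rfloor$, then $g_c(r,k,\ell)\ge\lceil r/\kappa\rceil$.
\end{proposition}

\begin{proof}
Let $s=\lceil r/\kappa\rceil-1$. Take pairwise disjoint $c$-sets $A_S$, one
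for each set $S$ of $s$ colors, in a vertex set of size at least $k$. An edge
$e$ contains at most $\kappa$ of them. As $\kappa s<r$, we can give $e$ a
color which lies in no $S$ with $A_S\subseteq e$. Then $A_S$ belongs to no
linked family whose color is in $S$, so $s$ linked families do not suffice.
\end{proof}

Throughout the paper we write
$$m=k-\ell,$$
and $\log$ has base $2$. The known theorems give these upper bounds.

\begin{proposition}\label{easy}
We have $f(r,k,\ell)\le r$, and $f(r,k,\ell)\le\lceil r/(m+1)\rceil$ if
$m\ge2$.
\end{proposition}

\begin{proof}
The edges through a fixed $\ell$-set cover all vertices and lie in at most
$r$ components. For the second bound, apply Kir\'aly's theorem to the link of
a fixed $(\ell-1)$-set, which is a complete $(m+1)$-uniform hypergraph.
\end{proof}

Thus the answer for vertices lies between about $r/k$ and about $r/m$. In
Section \ref{exactsec} we show that Proposition \ref{lower} is exact unless
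the overlap is very close to $k$. For $c=1$ this solves Problem \ref{prob}
for every $r$ and all but $O(\sqrt{k\log k})$ values of $\ell$.

\begin{theorem}\label{exact}
Let $\kappa=\lfloor k/c\rfloor\ge2$ and $m\ge 25c\sqrt{\kappa\log\kappa}$.
Then for every $r$,
$$f_c(r,k,\ell)=g_c(r,k,\ell)=\lceil r/\kappa\rceil.$$
\end{theorem}

For larger overlaps neither of the two propositions gives the order of $f$.
The dependence on $m$ is essentially quadratic, as we prove in Section
\ref{toursec}.

\begin{theorem}\label{order}
There is an absolute constant $C$ such that for all $1\le\ell<k$ and
$r\ge r_0(k)$,
$$\max\Big\{\frac rk,\ \frac{r}{480m^2}\Big\}\le f(r,k,\ell)\le
C\max\Big\{\frac rk,\ \frac{r\log(2m)}{m^2}\Big\}.$$
\end{theorem}

Kir\'aly's formula fails for linked sets too once $m$ is below $\sqrt k$ by a
large constant factor. However, $g$ grows much more slowly than $f$ (Section
\ref{linksec}).

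\begin{theorem}\label{linked}
{\rm (a)} If $0<\varepsilon<1/24$, $m\le\varepsilon^2\sqrt k$ and
$r\ge r_0(k,\varepsilon)$, then $g(r,k,\ell)\ge(2-24\varepsilon)r/k$.

{\rm (b)} If $m>\beta=\lceil\log k\rceil$, then
$g(r,k,\ell)\le\lceil r/\lfloor(k-1)/\beta\rfloor\rceil$ for every $r$.
\end{theorem}

In Section \ref{tightsec} we treat tight connectivity, where the trivial
bound $r$ is asymptotically correct. For $f$ this follows from the colorings
with small tight components found by Lichev and Luo \cite{LL}. Small
components do not force small linked sets, so Problem \ref{prob} needs an
additional step.

\begin{theorem}\label{tight}
For fixed $k\ge3$ and $r\to\infty$, we have $g(r,k,k-1)=(1-o(1))r$.
\end{theorem}

Our bounds leave logarithmic gaps in Theorems \ref{order} and \ref{linked},
and a larger gap for $g$ when $2\le m\le\lceil\log k\rceil$.

\begin{question}
Is the factor $\log(2m)$ in Theorem \ref{order} necessary? For fixed $m\ge2$
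and large $r$, how does $g(r,k,k-m)/r$ depend on $k$?
\end{question}

\section{Tuples, fixed points, notations.}\label{notsec}

The upper bounds are proved indirectly. Assuming that there is no small
cover, we build an edge which can have no color. The pieces of this edge are
chosen independently and may overlap, so we need a rule for completing them
to an edge.

Let the vertex set be $[n]=\{1,\dots,n\}$, let $\Omega$ be the family of its
$c$-subsets, and let $\kappa$ be any positive integer with $c\kappa\le k$.
For $x=(x_1,\dots,x_\kappa)\in\Omega^\kappa$ put
$$E(x)=x_1\cup\dots\cup x_\kappa\cup[a],$$
where $a\ge0$ is the least integer for which this set has size $k$. Distances
in $\Omega^\kappa$ are Hamming distances. For $A\subseteq\Omega^\kappa$, let
$A_h$ be the set of tuples at distance at most $h$ from $A$.

\begin{lemma}\label{complete}
If $x$ and $y$ are at distance at most $m/c$, then $|E(x)\cap E(y)|\ge\ell$.
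\end{lemma}

\begin{proof}
By symmetry we may assume that the integer $a$ used for $x$ is at most the
one used for $y$. Then $E(x)\setminus E(y)$ lies in the union of those $x_j$
with $x_j\ne y_j$, so it has at most $m$ elements.
\end{proof}

The distributions of the pieces come from a fixed point. Let $\Delta$ be the
simplex of probability distributions on $\Omega$.

\begin{lemma}\label{fixed}
For each $\mu=(\mu_1,\dots,\mu_b)\in\Delta^b$ and $j\in[b]$, let $R_j(\mu)$
be a nonempty subset of $\Omega$. Suppose that $\{\mu: v\in R_j(\mu)\}$ is
closed for all $v$ and $j$. Then there is a $\mu$ such that every $\mu_j$ is
supported on $R_j(\mu)$.
\end{lemma}

\begin{proof}
Assign to $\mu$ the set of $\nu\in\Delta^b$ such that every $\nu_j$ is
supported on $R_j(\mu)$. This correspondence has nonempty convex values and a
closed graph, so Kakutani's theorem \cite{KA} applies.
\end{proof}

\section{The exact range.}\label{exactsec}

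We sample a tuple from a fixed point and use concentration of measure. This
idea comes from game theory: Azrieli and Shmaya \cite{AS} used it to find
approximate pure equilibria in Lipschitz games, where they also met a square
root threshold. In our setting the sample excludes most colors but not all,
and a union bound would make the condition on $m$ depend on $r$. Instead we
show that the colors on which the sample fails are greatly outnumbered by
colors which need no attention. Changing one entry of the tuple then repairs
all failures. This requires an expansion inequality for sets of arbitrarily
small measure, which we derive by the standard entropy method.

\begin{lemma}\label{expand}
Let $\PP$ be a product probability measure on $\Omega^\kappa$, and let $L,h$
be positive integers with $h\ge L+5\sqrt{\kappa L}$. If $\PP(A_h)\le1/2$,
then $\PP(A_h)\ge2^L\,\PP(A)$.
\end{lemma}

\begin{proof}
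We first show that for every set $B$ with $\PP(B)>0$ and every integer
$u\ge1$,
\begin{equation}\label{iso}
u^2\,\PP(B)\ln\frac1{\PP(B_u)}\le2\kappa\,\PP(B_u).
\end{equation}
For $\psi\ge0$ let $\Ent(\psi)=\EE[\psi\ln\psi]-\EE\psi\ln\EE\psi$. We use
two standard facts \cite[Chapter 4]{BLM}. First,
$\Ent(\psi)\le\EE[\psi\ln(\psi/a)-\psi+a]$ for every $a>0$. Second,
$\Ent(\psi)\le\sum_j\EE\,\Ent_j(\psi)$, where $\Ent_j$ is taken along the
line on which only the $j$th coordinate varies.

Put $\varphi(x)=\max\{0,u-\mathrm{dist}(x,B)\}$. This function equals $u$ on
$B$ and vanishes outside $B_u$. By Jensen's inequality, $\Ent(\varphi^2)$ is
at least the left side of (\ref{iso}).

Consider a line on which $\varphi$ has maximum $b>0$. It lies in $B_u$, and
$\varphi\ge b-1$ on it. For $0\le z\le1$ we have
$z^2\ln z^2-z^2+1\le2(1-z)^2$, since the left side and its derivative vanish
at $1$ and its second derivative is at most $4$. Taking $a=b^2$ and
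$z=\varphi/b$, we see that the entropy of $\varphi^2$ along the line is at
most $2\max(b-\varphi)^2\le2$. On the remaining lines it is zero. Hence
$\EE\,\Ent_j(\varphi^2)\le2\PP(B_u)$ for each $j$, and (\ref{iso}) follows.

Let $u_j=\lceil2.5\sqrt{\kappa/j}\,\rceil$. Since $2.5^2\ln2>4$, (\ref{iso})
shows that $\PP(B)\le\PP(B_{u_j})/2$ whenever $\PP(B_{u_j})\le2^{-j}$. Also
$u_1+\dots+u_L\le h$. By induction on $j\le L$ we obtain
$$\PP(A_{h-u_1-\dots-u_j})\le2^{-j}\,\PP(A_h)\le2^{-j-1},$$
and the case $j=L$ gives the lemma.
\end{proof}

\begin{proposition}\label{upper}
Let $\kappa\ge2$ be any integer with $c\kappa\le k$ and
$m\ge25c\sqrt{\kappa\log\kappa}$. Then
$f_c(r,k,\ell)\le\lceil r/\kappa\rceil$.
\end{proposition}

\begin{proof}
Let $s=\lceil r/\kappa\rceil$. Adding unused colors, we may assume that
$r=\kappa s$. Split the colors into blocks $I_1,\dots,I_\kappa$ of size $s$.
Suppose for a contradiction that every collection of at most $s$ components
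leaves a $c$-set uncovered.

Put $L=\lceil\log(2\kappa+1)\rceil$ and $h=\lceil L+5\sqrt{\kappa L}\,\rceil$.
Since $L\le3\log\kappa$, we have
$$2h+2\le6\log\kappa+10\sqrt{3\kappa\log\kappa}+4\le25\sqrt{\kappa\log\kappa}
\le m/c.$$
For a component $C$, let $N(C)$ be the set of tuples at distance at most $1$
from $\{x:E(x)\in C\}$. By Lemma \ref{complete}, the sets $N(C)_h$ belonging
to distinct components of one color are disjoint.

Given $\mu\in\Delta^\kappa$, let $\PP=\mu_1\times\dots\times\mu_\kappa$. Call
$C$ {\it heaviest} if it maximizes $\PP(N(C))$ among the components of its
color. Let $R_j(\mu)$ consist of the $c$-sets $v$ such that every used color
in $I_j$ has a heaviest component which does not cover $v$. This set is
nonempty by our assumption, and being heaviest is a closed condition on
$\mu$. Fix $\mu$ as in Lemma \ref{fixed}, and sample $x$ from $\PP$.

Call a color $i\in I_j$ {\it absent} if $x$ lies in no $N(C)$ with $C$ of
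color $i$. Call it {\it unblocked} if $x\in N(C)$ for a component $C$ of
color $i$ which covers $x_j$.

\medskip

\noindent{\it Claim:} For every color $i$,
$\PP(i\text{ is absent})\ge\kappa\,\PP(i\text{ is unblocked})$.

This is clear for an unused color. Otherwise let $\sigma$ be the sum of
$\PP(N(C))$ over the components of color $i$, with one largest term omitted.
If the heaviest component is unique, then with probability one it does not
cover $x_j$, so $i$ is unblocked with probability at most $\sigma$. If it is
not unique, then the whole sum is at most $2\sigma$. In both cases
$\PP(i\text{ is unblocked})\le2\sigma$.

At most one of the disjoint sets $N(C)_h$ has measure greater than $1/2$, and
Lemma \ref{expand} applies to all the others. Color $i$ is absent at every
point of every $N(C)_h\setminus N(C)$. Therefore
$\PP(i\text{ is absent})\ge(2^L-1)\sigma\ge2\kappa\sigma$, proving the claim.

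\medskip

By the claim we can fix $x$ with at least $\kappa$ times as many absent
colors as unblocked ones. Choose a block $I_j$ with the most absent colors.
Their number is at least the total number of unblocked colors. Thus the set
$$I=\{i\in I_j: i\text{ is not absent}\}\cup\{i: i\text{ is unblocked}\}$$
has at most $s$ elements. Each $i\in I$ has a unique component $C_i$ with
$x\in N(C_i)$. Choose a $c$-set $v$ covered by none of these, and obtain $y$
from $x$ by replacing $x_j$ with $v$.

Let $C$ be the component containing $E(y)$, and let $i$ be its color. Then
$x\in N(C)$, so $i$ is not absent. Since $C$ covers $v$, we have $i\notin I$.
Hence $i\in I_{j'}$ for some $j'\ne j$, and $i$ is not unblocked. This means
that $C$ does not cover $x_{j'}$, although $x_{j'}\subseteq E(y)$, a
contradiction.
\end{proof}

Theorem \ref{exact} follows from Propositions \ref{lower} and \ref{upper}
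with $\kappa=\lfloor k/c\rfloor$. From now on $c=1$.

\section{Colorings from tournaments.}\label{toursec}

In Proposition \ref{lower} each vertex forbids $s$ colors, so an edge may lose
$ks$ colors. In the construction below a vertex forbids only $s$ classes of
components. The class of an edge is computed from labels of its vertices. A
vertex can forbid the correct class in many colors only if its list of
forbidden classes carries information about most of the other vertices of the
edge. A tournament ensures that no two vertices have such information about
each other.

Fix a real $w>m$. For an integer $a$ let $J_a=[aw,(a+1)w-m)$. The sets
$J_{a_1}\times J_{a_2}\times J_{a_3}\subset\mathbb R^3$ are called {\it
cells}. Points in distinct cells differ by more than $m$ in some coordinate.
We group the cells into {\it classes} in one of two ways, and attach a
nonincreasing function $p$ to each way.

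\medskip

\noindent{\bf A.} Every cell is a class, and $p(d)=\min\{1,(2w^2/d)^{3/2}\}$.

\medskip

\noindent{\bf B.} There are two classes, given by the parity of $a_1$, and
$p(d)=1/2+w\sqrt{2/d}$.

\begin{lemma}\label{anti}
Let $Z=y+\sum_j n_jU_j$, where $y\in\mathbb R^3$ is fixed, the $U_j$ are
independent and uniform in $[0,1]^3$, and the $n_j$ are positive integers
with $\sum_jn_j\ge d\ge1$. Then $Z$ lies in a cell of any given class with
probability at most $p(d)$.
\end{lemma}

\begin{proof}
By Ball's theorem \cite{BA}, every hyperplane section of a unit cube has
volume at most $\sqrt2$. So each coordinate of $Z$ has density at most
$(2/\sum n_j^2)^{1/2}\le\sqrt{2/d}$. The coordinates are independent, which
settles case A.

The density of the first coordinate is log-concave. Hence the probabilities
that this coordinate lies in $[aw,(a+1)w)$, $a\in\mathbb Z$, form a unimodal
sequence. The alternating sum of such a sequence is bounded in absolute value
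by its largest term, which is at most $w\sqrt{2/d}$. This settles case B.
\end{proof}

\begin{proposition}\label{construct}
Fix $k,m,w$, one of the groupings A and B, and $\varepsilon>0$. Let $r$ be
sufficiently large, and let the integer $s$ satisfy $1\le s\le r$ and
\begin{equation}\label{budget}
s\sum_{j=1}^kp(j/2)\le\big((1-m/w)^3-\varepsilon\big)r.
\end{equation}
Then some $K_n^k$ has an $r$-coloring, with a class assigned to each
component, such that the following holds. For every set $\Lambda$ of at most
$s$ pairs (color, class), some vertex lies in no component whose color and
class form a pair in $\Lambda$.
\end{proposition}

\begin{proof}
Only cells meeting $[0,k+w]^3$ will occur. Let $M$ be the number of classes
containing such a cell, and discard the other classes. Put
$\delta=\varepsilon/(4k)$, and choose an integer $L$ with
$Me^{-2\delta^2L}\le\delta$. By a theorem of Erd\H os \cite{ER}, there is a
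finite tournament in which, for every set $K$ of at most $k^2L$ vertices, some
vertex outside $K$ sends an arc to each member of $K$. We call the vertices
of this tournament {\it types}. A {\it profile} is a multiset of $k$ types.
Members of a profile are always counted with multiplicity.

Choose $z\in[0,w)^3$ and labels $U_\tau\in[0,1]^3$, one for each type $\tau$,
uniformly and independently. The {\it position} of a profile $X$ is
$z+\sum_{\tau\in X}U_\tau$. Let $\cl(X)$ be the class of the cell containing
this position, and leave it undefined if there is no such cell. Because of
the shift $z$, it is defined with probability $(1-m/w)^3$.

The random partial function $\cl$ has finitely many possible values, and
nothing so far depends on $r$ or $s$. So for large $r$ we can fix, for each
color $i$, an outcome of $z$ and the labels, such that the empirical
distribution of the resulting functions $\cl_1,\dots,\cl_r$ is within total
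variation distance $\delta$ of the distribution of $\cl$.

A {\it list} is a set of at most $s$ pairs (color, class). For a list
$\Lambda$ and a profile $X$, let $\hit(\Lambda,X)$ be the number of colors
$i$ with $(i,\cl_i(X))\in\Lambda$.

\medskip

\noindent{\it Claim:} For every list $\Lambda$ there is a set $K(\Lambda)$ of
at most $k^2L$ types such that, whenever $X$ has exactly $d\ge1$ members
outside $K(\Lambda)$,
\begin{equation}\label{hit}
\hit(\Lambda,X)\le sp(d)+3\delta r.
\end{equation}

Fix $d\in[k]$, and call a profile {\it $d$-rich} if it violates (\ref{hit})
for this $d$. Choose $d$-rich profiles $X_1,X_2,\dots$ as long as possible,
so that each has at least $d$ members which occur in none of the earlier
ones. Suppose that we obtain $L$ profiles.

Return to the random experiment. Reveal $z$, then the labels occurring in
$X_1$, then those occurring in $X_2$, and so on. By Lemma \ref{anti}, the
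conditional probability that $\cl(X_j)$ is a given class is at most $p(d)$ at
each step. Apply the Azuma--Hoeffding inequality to each class. With
probability at least $1-Me^{-2\delta^2L}\ge1-\delta$, no class occurs more
than $(p(d)+\delta)L$ times among $\cl(X_1),\dots,\cl(X_L)$. Consequently
$\cl_i$ has this property for all but at most $2\delta r$ colors $i$. An
exceptional color contributes at most $1$ to each $\hit(\Lambda,X_j)$, so
$$\sum_{j=1}^L\hit(\Lambda,X_j)\le s(p(d)+\delta)L+2\delta rL\le
(sp(d)+3\delta r)L.$$
This is impossible, as all the $X_j$ are $d$-rich.

So the process stops with fewer than $L$ profiles. Let $K_d$ be the set of
their types. Then $|K_d|\le kL$, and no profile with at least $d$ members
outside $K_d$ is $d$-rich. The claim holds with
$K(\Lambda)=K_1\cup\dots\cup K_k$.

\medskip

The vertices of our hypergraph are the lists. Give each list $\Lambda$ a type
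$\tau(\Lambda)\notin K(\Lambda)$ which sends an arc to every member of
$K(\Lambda)$. For two lists $\Lambda,\Lambda'$, the relations
$\tau(\Lambda')\in K(\Lambda)$ and $\tau(\Lambda)\in K(\Lambda')$ cannot both
hold, since a tournament has neither loops nor opposite arcs.

Consider an edge $e=\{\Lambda_1,\dots,\Lambda_k\}$. Let $X$ be the profile
formed by its types, and let $d_j$ be the number of members of $X$ outside
$K(\Lambda_j)$. We may assume that $d_1\le\dots\le d_k$. Each of
$\Lambda_1,\dots,\Lambda_j$, and each pair of them, contributes at least one
to $d_1+\dots+d_j$. Thus $jd_j\ge j+\binom j2$, and $d_j>j/2$. By (\ref{hit})
and (\ref{budget}),
$$\sum_{j=1}^k\hit(\Lambda_j,X)\le s\sum_{j=1}^kp(j/2)+3k\delta r<
\big((1-m/w)^3-\delta\big)r.$$
The right side is a lower bound for the number of colors $i$ such that
$\cl_i(X)$ is defined. Hence for one of these colors the pair $(i,\cl_i(X))$
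lies in none of $\Lambda_1,\dots,\Lambda_k$. Give $e$ such a color.

If two edges of color $i$ are adjacent, then their positions, computed with
the labels of color $i$, differ by at most $m$ in each coordinate. So they
lie in the same cell. All edges of a component therefore have the same class,
and we assign this class to the component. By the coloring rule, the vertex
$\Lambda$ lies in no component whose color and class form a pair in
$\Lambda$.
\end{proof}

\noindent{\it Proof of Theorem \ref{order}.}
The bound $f\ge r/k$ follows from Proposition \ref{lower}. For the other
lower bound use grouping A with $w=2m$ and $\varepsilon=1/40$. The right side
of (\ref{budget}) is $r/10$, and
$$\sum_{j=1}^kp(j/2)\le16m^2+\int_{16m^2}^\infty(16m^2/x)^{3/2}\,dx=48m^2.$$
So Proposition \ref{construct} applies with $s=\lfloor r/(480m^2)\rfloor$. In
the resulting coloring any $s$ components miss a common vertex, whence
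$f\ge s+1$.

For the upper bound let $\kappa=\min\{k,\lfloor m^2/(1250\log(2m))\rfloor\}$.
If $\kappa\le1$, then $m$ is bounded by an absolute constant, and $f\le r$
suffices. Otherwise $\log\kappa\le2\log m$, so $25\sqrt{\kappa\log\kappa}\le m$.
Proposition \ref{upper} gives $f\le\lceil r/\kappa\rceil\le2r/\kappa$ for
$r\ge k$. \qed

\section{Covering by linked sets.}\label{linksec}

With only two classes in each color, linked sets are no more useful than
classes. In general they are more powerful, since the vertices lying in a
weighted majority of the components of one color form a linked set. These two
observations give the two parts of Theorem \ref{linked}.

\medskip

\noindent{\it Proof of Theorem \ref{linked}(a).}
Use grouping B with $w=m/\varepsilon\le\varepsilon\sqrt k$. The right side of
(\ref{budget}) is at least $(1-4\varepsilon)r$, and
$$\sum_{j=1}^kp(j/2)\le k/2+4w\sqrt k\le(1+8\varepsilon)k/2.$$
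So Proposition \ref{construct} applies with
$s=\lfloor(2-24\varepsilon)r/k\rfloor$.

Let $V_{i,0}$ and $V_{i,1}$ be the sets of vertices covered by the components
of color $i$ in the two classes. A vertex outside $V_{i,0}$ and a vertex
outside $V_{i,1}$ lie in no common component of color $i$. Hence a linked set
of color $i$ is contained in $V_{i,0}$ or in $V_{i,1}$. Any $s$ of the sets
$V_{i,\gamma}$ miss a common vertex, so $g\ge s+1$. \qed

\medskip

\noindent{\it Proof of Theorem \ref{linked}(b).}
The hypothesis implies $\beta\ge2$. Let $b=\lfloor(k-1)/\beta\rfloor$ and
$s=\lceil r/b\rceil$. Split the colors into blocks $I_1,\dots,I_b$ of size at
most $s$, and suppose that no $s$ linked sets cover the vertices. We use
tuples of $b\beta+1$ vertices, made up of $b$ groups of $\beta$ entries and
one last entry. Given $\mu\in\Delta^b$, sample the entries of group $j$ from
$\mu_j$, all independently, and fix the last entry arbitrarily.

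Let $i\in I_j$. Consider the tuples $y$ which agree with the sampled tuple
$x$ except possibly in group $j$ and in the last entry. Any two of them are
at distance at most $\beta+1\le m$. By Lemma \ref{complete}, those edges
$E(y)$ which have color $i$ lie in a single component. Denote it by
$\Gamma_i$, if there is such an edge. It depends neither on group $j$ nor on
the last entry.

For a component $C$ of color $i$, with vertex set $V(C)$, define the weight
$$w(C)=\PP(\Gamma_i=C)\,\mu_j(V(C))^{\beta-1}.$$
Let $H_i$ be the set of vertices $v$ such that the components of color $i$
covering $v$ carry more than half of the total weight in that color. Then
$H_i$ is linked. So the complement $R_j(\mu)$ of $\bigcup_{i\in I_j}H_i$ is
nonempty. The weights are continuous in $\mu$, so Lemma \ref{fixed} applies.
Fix the resulting $\mu$.

For $i\in I_j$ put $q_i=\mu_j(V(\Gamma_i))$, with $q_i=0$ if $\Gamma_i$ is
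undefined. No vertex in the support of $\mu_j$ belongs to $H_i$. Averaging
over these vertices, and then using H\"older's inequality, we get
$$\EE q_i^\beta=\sum_Cw(C)\mu_j(V(C))\le\frac12\sum_Cw(C)=
\frac12\,\EE q_i^{\beta-1}\le\frac12\big(\EE q_i^\beta\big)^{1-1/\beta},$$
where the sums run over the components of color $i$. Thus
$\EE q_i^\beta\le2^{-\beta}\le1/k$.

Say that $i\in I_j$ {\it survives} if $\Gamma_i$ is defined and covers all
entries of group $j$. This has probability $\EE q_i^\beta$, so for some $x$
at most $r/k\le s$ colors survive. Change the last entry of $x$ to a vertex
outside $V(\Gamma_i)$ for every surviving $i$. If $E(x)$ now has color $i$,
then it belongs to $\Gamma_i$. So $i$ survives and $\Gamma_i$ covers the last
entry, a contradiction. \qed

\section{Tight components.}\label{tightsec}

As in \cite{LL}, almost all edges will be packed into cliques of bounded
order, and these cliques will be components. To control linked sets, we give
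each color its own partition of the vertices and require its cliques to be
transversal. The packing comes from the following special case of a theorem
of Ehard, Glock and Joos.

\medskip

\noindent{\textbf{Theorem (\cite{EGJ}).}} {\em Fix an integer $u\ge2$ and
reals $0<\delta<1$ and $A>0$, and let $D\to\infty$. Let $\mathcal H$ be a
$u$-uniform hypergraph with at most $D^A$ edges, degrees at most $D$, and
codegrees at most $D^{1-\delta}$. Consider at most $D^A$ nonnegative weight
functions $\omega$ on its edges, each with total weight
$\omega(\mathcal H)\ge D^\delta\max\omega$. Then $\mathcal H$ has a matching
$\mathcal M$ with $\omega(\mathcal M)=(1+o(1))\omega(\mathcal H)/D$,
uniformly for all these $\omega$.}

\medskip

\noindent{\it Proof of Theorem \ref{tight}.}
The upper bound is in Proposition \ref{easy}. For the lower bound fix $h>k$,
put $\pi=h(h-1)\cdots(h-k+1)/h^k$, and let $n\to\infty$ through multiples of
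$h$. We use $r_1=\lfloor n/(h\pi)\rfloor$ main colors and
$r_2=\lceil n/h^2\rceil$ spare colors. For each color choose, independently
and uniformly, a partition of $[n]$ into $h$ equal parts. A set is {\it
$i$-transversal} if it meets each part belonging to color $i$ at most once.
By Chernoff's inequality we can fix the partitions so that every $k$-set is
transversal for $(1+o(1))n/h$ main colors and for at least $\pi r_2/2$ spare
colors.

Define an auxiliary hypergraph $\mathcal H$. Its vertices are the $k$-subsets
of $[n]$ and the pairs $(i,F)$, where $i$ is a main color and $F$ is an
$i$-transversal $(k-1)$-set. For each main color $i$ and each $i$-transversal
$h$-set $B$ it has one edge. This edge consists of the $k$-subsets of $B$ and
the pairs $(i,F)$ with $F\subset B$. All degrees in $\mathcal H$ are
$(1+o(1))(n/h)^{h-k+1}$, and all codegrees are $O(n^{h-k})$. Let $D$ be the
maximum degree.

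For each $(k-1)$-set $F$, let $\omega_F$ assign to an edge of $\mathcal H$
the number of its $k$-sets which contain $F$. Then
$\omega_F(\mathcal H)=(1-o(1))nD$. The theorem above, with $\delta=1/(2h)$,
gives a matching which covers all but $o(n)$ of the $k$-sets through each
$F$. For each edge of the matching, coming from $i$ and $B$, give color $i$
to all $k$-subsets of $B$. Two sets $B$ of the same color share no
$(k-1)$-set, so they are the vertex sets of distinct tight components.

Each uncolored $k$-set is adjacent to $o(n)$ other uncolored $k$-sets. We can
therefore greedily give each of them a spare color for which it is
transversal, so that adjacent ones get different colors.

Now every component of color $i$ has an $i$-transversal vertex set. Hence
every linked set of color $i$ is $i$-transversal, and has at most $h$
vertices. It follows that $g(r_1+r_2,k,k-1)\ge n/h$, where
$r_1+r_2\le(1/\pi+1/h)n/h+1$. Since $g$ is nondecreasing in $r$,
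$$\liminf_{r\to\infty}\frac{g(r,k,k-1)}r\ge\frac1{1/\pi+1/h}.$$
The right side tends to $1$ as $h\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{AS} Y. Azrieli, E. Shmaya, Lipschitz games, {\it Math. Oper. Res.}
38 (2013), 350--357.

\bibitem{BA} K. Ball, Cube slicing in $\mathbb R^n$, {\it Proc. Amer. Math.
Soc.} 97 (1986), 465--473.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, {\it Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem{DKMS} L. DeBiasio, Y. Kamel, G. McCourt, H. Sheats, Generalizations
and strengthenings of Ryser's conjecture, {\it Electron. J. Combin.} 28(4)
(2021), P4.37.

\bibitem{EGJ} S. Ehard, S. Glock, F. Joos, Pseudorandom hypergraph matchings,
{\it Combin. Probab. Comput.} 29 (2020), 868--885.

\bibitem{ER} P. Erd\H os, On a problem in graph theory, {\it Math. Gazette}
47 (1963), 220--223.

\bibitem{GY} A. Gy\'arf\'as, Partition coverings and blocking sets in
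hypergraphs (in Hungarian), {\it Communications of the Computer and
Automation Institute of the Hungarian Academy of Sciences} 71 (1977).

\bibitem{HL} L. Hawranick, R. Luo, Covering complete $r$-partite hypergraphs
with few monochromatic components, arXiv:2603.04704.

\bibitem{KA} S. Kakutani, A generalization of Brouwer's fixed point theorem,
{\it Duke Math. J.} 8 (1941), 457--459.

\bibitem{KI} Z. Kir\'aly, Monochromatic components in edge-colored complete
uniform hypergraphs, {\it European J. Combin.} 35 (2014), 374--376.

\bibitem{LL} L. Lichev, S. Luo, Large monochromatic components in colorings
of complete hypergraphs, {\it J. Combin. Theory Ser. A} 205 (2024).

\bibitem{OA} OpenAI, A counterexample to Ryser's covering conjecture,
preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
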